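\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,times}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Fcal}{{\cal F}}
\newcommand{\Hcal}{{\cal H}}
\newcommand{\Qcal}{{\cal Q}}
\newcommand{\Xcal}{{\cal X}}
\newcommand{\Acal}{{\cal A}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lz}{{l_z}}
\newcommand{\uz}{{u_z}}

\newtheorem{prop}{Proposition}

\title{Convex Hull Representations for\\ Bounded Inner Products and Sums of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The convex hull of a single product $xy$, with bounds on the nonnegative factors and on the product, is known to be Second-Order Cone (SOC) representable. Anstreicher, Burer and Park asked for an extension to the inner product $z=x^Ty$, for which the general constructions in the literature have exponential size. We treat $z=x^Ty$, and more generally any sum of $n$ products of distinct nonnegative variables, with upper and/or lower bounds on the sum. When the variables lie in $[0,1]$ we give an exact SOC representation of linear size. If the interval for $z$ contains an integer, it consists of the Reformulation-Linearization Technique (RLT) constraints, the bounds, and one additional inequality for each fractional bound. For arbitrary boxes, optimization over the convex hull $\Hcal$ is NP-hard. Our main result is that, for terms with a fixed number of factors, there is nevertheless an SOC relaxation $\Qcal$ of size polynomial in $n$ and $1/\eps$ with $\Hcal\subseteq\Qcal\subseteq\Hcal+\eps(\Hcal-\Hcal)$. The size does not depend on the data, and the bounds on $z$ may coincide. As an application, a relaxation of polynomial size has volume within a factor $1+\eps$ of that of $\Hcal$. Using a recent lower bound for matchings, we show that a power of $1/\eps$ is necessary, even for semidefinite relaxations.
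\end{abstract}

\section{Introduction}

Global optimization algorithms usually relax a constraint containing a sum of products one term at a time. Each product is replaced by a new variable, which is tied to its factors by the Reformulation-Linearization Technique (RLT), or McCormick, constraints \cite{AKF,McC}. This ignores what the constraint itself says about the products. For a single product $z=xy$ with bounds on $z$, the convex hull was described by Belotti {\em et al.}~\cite{BMN} and Nguyen {\em et al.}~\cite{NRT}, and Anstreicher, Burer and Park \cite{ABP} obtained explicit Second-Order Cone (SOC) representations. Extensions to multilinear terms and to the inner product $z=x^Ty$ are posed as open problems in \cite{ABP}, and the latter is singled out for its importance in applications.

In this paper we consider a set that includes both extensions. For $i=1,\dots,n$ let $B_i\subset\Rbb_+^{d_i}$ be a compact box and let $\sigma_i\in\{1,-1\}$. Writing $v_i=(x_i,w_i)$ and $z=\sum_i w_i$, we define
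\[
\Fcal:=\Big\{(v_1,\dots,v_n)\ :\ x_i\in B_i,\ \ w_i=\sigma_i\prod_{j=1}^{d_i}x_{ij},\ \ \lz\le z\le\uz\Big\},\qquad \Hcal:=\conv(\Fcal).
\]
We assume that $\Fcal\ne\emptyset$, allow $\lz=\uz$, and put $d:=\max_i d_i$. Coefficients on the terms can be absorbed by rescaling the boxes, and linear terms correspond to $d_i=1$. The inner product is the case $d_i=2$, $\sigma_i=1$, where we write $v_i=(x_i,y_i,w_i)$. Its convex hull in the variables $(x,y,z)$ is a linear image of $\Hcal$, so our representations apply to it as well.

Several earlier works consider sets of this type with $d=2$. Tawarmalani {\em et al.}~\cite{TRC} give the convex hull of a bilinear covering set over the nonnegative orthant, without upper bounds on the variables. Dey {\em et al.}~\cite{DSW} and Santana and Dey \cite{SD} prove that the convex hull of one bilinear or quadratic equation over a box or polytope is SOC representable, using disjunctions of exponential size. Gu {\em et al.}~\cite{GDR,GDR2} derive lifted cover inequalities for $\sum_i a_ix_iy_i\ge r$ on the unit box, and show that the cover inequality is within a factor of 4 of the convex hull when the coefficients form a minimal cover. Bienstock and Mu\~noz \cite{BM} obtain small linear programs for sparse polynomial problems by allowing the constraints to be violated within a tolerance. More recent work treats products with a common variable \cite{OY} and the complete quadratic system in two variables \cite{ZOY}. To our knowledge, no relaxation of polynomial size was known to approximate $\Hcal$ to arbitrary relative accuracy.

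Section~\ref{SEC:prelim} collects the facts on which our constructions rest. In Section~\ref{SEC:unit} we consider variables in $[0,1]$ and obtain an exact representation of size $O(\sum_i d_i)$. For $z=x^Ty$ with an upper or a lower bound, it adds a single closed-form inequality to the RLT constraints and the bound. In contrast, the RLT and sum-of-squares hierarchies can need degree $\Omega(n)$ to describe the same set.

In Section~\ref{SEC:gen} we consider general boxes, where optimization over $\Hcal$ includes the subset sum problem. We call a convex set $\Qcal$ an {\em $\eps$-approximate hull} if
\begin{equation}\label{EQ:approx}
\Hcal\subseteq\Qcal\subseteq\Hcal+\eps(\Hcal-\Hcal).
\end{equation}
Thus the error in optimizing any linear function over $\Qcal$ is at most $\eps$ times the range of that function over $\Fcal$, which is the usual measure of accuracy in nonconvex quadratic programming \cite{Vav}. This is a much stronger requirement than a small error relative to the box, since $\Hcal$ can be arbitrarily small or thin. Our main result, Proposition~\ref{PROP:main}, gives an SOC representable $\eps$-approximate hull of size $O(n^5/\eps^{2d})$ for each fixed $d$, for all boxes, signs and bounds. We also give an exact representation of pseudo-polynomial size, a volume comparison, and a lower bound showing that a power of $1/\eps$ cannot be avoided. Section~\ref{SEC:concl} lists some remaining questions.

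\section{Extreme points and level sets}\label{SEC:prelim}

The {\em size} of an SOC representation is its total number of variables, linear constraints and three-dimensional cones. For a compact interval $I$ let
\[
G_i(I):=\Big\{(x_i,w_i)\ :\ x_i\in B_i,\ w_i=\sigma_i\prod_j x_{ij}\in I\Big\},\qquad C_i(I):=\conv(G_i(I)).
\]
When $I=\{\rho\}$ we write $G_i(\rho)$ and call this a {\em level set}. In statements about a single term we omit the index $i$, and $d$ is then the number of factors of that term. The arguments in this section are standard; the first two are adapted from \cite{DSW,SD,TR}.

\begin{prop}\label{PROP:ext}
At an extreme point $v$ of $\Hcal$, either every $x_i$ is a vertex of $B_i$, or there is exactly one exception and $z\in\{\lz,\uz\}$.
\end{prop}

\begin{proof}
We have $v\in\Fcal$. If $x_{ij}$ is strictly between its bounds, then varying $x_{ij}$, and $w_i$ with it, traces a segment with $v$ in its interior. If $\lz<z<\uz$, a short piece of this segment lies in $\Fcal$. If two different terms have such a coordinate, varying both traces a parallelogram centered at $v$ on which $z$ is affine. It contains a segment through $v$ on which $z$ is constant. In either case $v$ is not extreme.
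\end{proof}

We will use two facts from \cite{BTN}. A lower bound on the geometric mean of $d$ nonnegative variables has an SOC representation of size $O(d)$. Also, if $C$ is nonempty, compact and SOC representable, then homogenization gives a representation of $\{(\theta,v):\theta\ge0,\ v\in\theta C\}$ of the same order of size. In particular, convex hulls of finite unions of such sets are SOC representable.

\begin{prop}\label{PROP:level}
Every nonempty set $C(I)$ has an SOC representation of size $2^{O(d)}$. If $B=[0,1]^d$, $\sigma=1$ and $0\le f<1$, then
\begin{equation}\label{EQ:Cf}
C(f)=\Big\{(\xi,f)\ :\ \xi\in[0,1]^d,\ \ \prod_j\xi_j\ge f,\ \ \sum_j(1-\xi_j)\ge1-f\Big\}.
\end{equation}
\end{prop}

\begin{proof}
We may take $\sigma=1$. By Proposition~\ref{PROP:ext} with $n=1$, $C(I)$ is the convex hull of at most two level sets and $2^d$ points, so it suffices to consider $C(\rho)$. If $\rho=0$, the level set is a union of faces of $B$, and its convex hull is generated by vertices of $B$.

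For $\rho>0$ let $P:=\conv\{x\in B:\prod_jx_j\le\rho\}$. An extreme point of $P$ cannot have two coordinates strictly between their bounds, since they could be multiplied by $1+t$ and $1-t$ for small $t$ of either sign. Hence $P$ is a polytope generated by vertices of $B$ and points on edges of $B$ with product $\rho$. We claim that
\[
C(\rho)=\Big\{(x,\rho)\ :\ x\in P,\ \prod_jx_j\ge\rho\Big\}.
\]
The right side is convex and contains $G(\rho)$. Conversely, suppose that $x$ has product greater than $\rho$ and is a convex combination $\sum_k\theta_kx^k$ of points of $B$ with product at most $\rho$. For each $k$ there is a point $x+t_k(x^k-x)$, $0<t_k\le1$, with product $\rho$. Then $x$ is a convex combination of these points, with weights proportional to $\theta_k/t_k$. This proves the claim and the size bound.

For the unit box, the generators are the vertices other than $(1,\dots,1)$ and the points with one coordinate $f$ and all others 1. These are the vertices of $\{\xi\in[0,1]^d:\sum_j(1-\xi_j)\ge1-f\}$, which gives \eqref{EQ:Cf}.
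\end{proof}

We combine the terms by disjunctive programming \cite{Balas,MRC}. Suppose that each term $i$ has a finite list of intervals $I_{ik}$ with $G_i(I_{ik})\neq\emptyset$. Let $\Acal$ be a set of {\em admissible} choices $(k_1,\dots,k_n)$. We identify a choice with the 0/1 vector $\theta$ in which $\theta_{ik}=1$ exactly when $k=k_i$.

\begin{prop}\label{PROP:mix}
Let $\Xcal$ be the union of the sets $\prod_iG_i(I_{ik_i})$ over all admissible choices. Then
\[
\conv(\Xcal)=\Big\{v\ :\ v_i\in\sum_k\theta_{ik}C_i(I_{ik})\ \text{ for all $i$, for some }\theta\in\conv(\Acal)\Big\}.
\]
\end{prop}

\begin{proof}
The right side is convex and contains $\Xcal$. Conversely, let $v_i=\sum_k\theta_{ik}p_{ik}$ with $p_{ik}\in C_i(I_{ik})$, and write $\theta$ as a convex combination of admissible choices. Then $v$ is the same combination of the points $(p_{1k_1},\dots,p_{nk_n})$. Each of them lies in $\prod_iC_i(I_{ik_i})=\conv\big(\prod_iG_i(I_{ik_i})\big)$.
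\end{proof}

Note that if the admissible choices are the label sequences of the source-sink paths in a layered network, then $\conv(\Acal)$ is a linear image of the polytope of unit flows. In that case $\theta_{ik}$ is the total flow on the arcs of layer $i$ with label $k$.

\section{Convex hull representation with unit boxes}\label{SEC:unit}

In this section $B_i=[0,1]^{d_i}$, $\sigma_i=1$ and $0\le\lz\le\uz\le n$, with no restriction on the $d_i$. For the inner product this covers, after rescaling, every box with zero lower bounds on which the products $x_iy_i$ have a common maximum. The RLT constraints for one term are
\begin{equation}\label{EQ:RLT}
0\le w\le x_j\le1\quad(j=1,\dots,d),\qquad \sum_j(1-x_j)\ge1-w.
\end{equation}
By Proposition~\ref{PROP:ext}, an extreme point at which $z$ has fractional part $f>0$ has one term in the level set $G(f)$. We therefore begin by asking how much weight a point satisfying \eqref{EQ:RLT} can place on that level set.

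\subsection{Decomposition of a single term}

For $0<f<1$ and $v=(x,w)$ satisfying \eqref{EQ:RLT}, let $\psi_f(v)$ be the largest $\beta\ge0$ with
\begin{equation}\label{EQ:beta}
f\beta\le w,\qquad(1-f)\beta\le1-w,\qquad\prod_j\min\{\beta,\ x_j-w+f\beta\}\ge f\beta^d.
\end{equation}
After taking $d$th roots in the last constraint, these are convex constraints on $(v,\beta)$ with an SOC representation of size $O(d)$, and they hold for $\beta=0$. Hence $\psi_f$ is concave and nonnegative, and \eqref{EQ:beta} holds for all $0\le\beta\le\psi_f(v)$. It is also clear that $\psi_f=1$ on $G(f)$.

When $d=2$, put $s=x-w$ and $t=y-w$. The last constraint in \eqref{EQ:beta} is then equivalent to the single SOC constraint $(s+f\beta)(t+f\beta)\ge f\beta^2$, since both versions hold as soon as one factor is at least $\beta$. Solving for $\beta$ gives
\begin{equation}\label{EQ:psi}
\psi_f(x,y,w)=\min\left\{\frac wf,\ \ \frac{1-w}{1-f},\ \ \frac{s+t+\sqrt{(s+t)^2+4st(1-f)/f}}{2(1-f)}\right\}.
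\end{equation}

\begin{prop}\label{PROP:split}
Let $v$ satisfy \eqref{EQ:RLT} and let $0\le\beta\le\psi_f(v)$. Then $\alpha:=w-f\beta$ and $\theta:=1-\alpha-\beta$ are nonnegative, and $v\in\alpha C(1)+\beta C(f)+\theta C(0)$.
\end{prop}

\begin{proof}
We have $\theta=1-w-(1-f)\beta$, so nonnegativity follows from \eqref{EQ:beta}. We will find numbers $e_j$ and a point $(\xi,f)\in C(f)$ with $e_j=\beta(1-\xi_j)$ and
\begin{equation}\label{EQ:e}
0\le1-x_j-e_j\le\theta,\qquad\sum_j(1-x_j-e_j)\ge\theta.
\end{equation}
This suffices, because by \eqref{EQ:Cf} and \eqref{EQ:e} there is then a point $(\eta,0)\in C(0)$ with $1-x_j-e_j=\theta(1-\eta_j)$, and so $x_j=\alpha+\beta\xi_j+\theta\eta_j$.

If $\beta=0$, then $e=0$ satisfies \eqref{EQ:e} by \eqref{EQ:RLT}. If $\beta>0$, start with $e_j=\max\{0,1-x_j-\theta\}$, so that $\beta-e_j=\min\{\beta,x_j-w+f\beta\}$. The first part of \eqref{EQ:e} then holds.

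Suppose that $\sum_je_j\ge(1-f)\beta$. Then $\xi_j=1-e_j/\beta$ satisfies \eqref{EQ:Cf} by \eqref{EQ:beta}. Some $e_j$ is positive, and for that index $1-x_j-e_j=\theta$, which gives the second part of \eqref{EQ:e}.

Otherwise increase the $e_j$, keeping $e_j\le1-x_j$, until $\sum_je_j=(1-f)\beta$. This is possible, and the second part of \eqref{EQ:e} then holds, because $\sum_j(1-x_j)\ge1-w=(1-f)\beta+\theta$. Now $\xi_j=1-e_j/\beta\in[f,1]$ and $\prod_j\xi_j\ge1-\sum_j(1-\xi_j)=f$, so \eqref{EQ:Cf} again holds.
\end{proof}

\subsection{Bounds on $z$ that enclose an integer}

We first assume that $[\lz,\uz]$ contains an integer. This is always the case if only one of the two bounds is non-trivial.

\begin{prop}\label{PROP:unit}
Suppose that $\lceil\lz\rceil\le\lfloor\uz\rfloor$, and let $f$ and $g$ be the fractional parts of $\lz$ and $\uz$. Then $\Hcal$ is given by the RLT constraints \eqref{EQ:RLT} for each term, the bounds $\lz\le z\le\uz$ and the inequalities
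\begin{align}
z+(1-f)\sum_{i=1}^n\psi_f(v_i)&\ge\lceil\lz\rceil&&\text{if }f>0,\label{EQ:low}\\
z-g\sum_{i=1}^n\psi_g(v_i)&\le\lfloor\uz\rfloor&&\text{if }g>0.\label{EQ:up}
\end{align}
\end{prop}

\begin{proof}
The constraints are convex, so it is enough to check their validity at extreme points. Inequality \eqref{EQ:low} is trivial when $z\ge\lceil\lz\rceil$. At an extreme point with $z<\lceil\lz\rceil$, Proposition~\ref{PROP:ext} shows that $z=\lz$ and that one term lies in $G_i(f)$. For that term $\psi_f(v_i)=1$, and \eqref{EQ:low} follows. The argument for \eqref{EQ:up} is the same.

Now let $v$ satisfy the constraints, and suppose that $z<\lceil\lz\rceil$. By \eqref{EQ:low} we can choose $0\le\beta_i\le\psi_f(v_i)$ with $z+(1-f)\sum_i\beta_i=\lceil\lz\rceil$. Let $\alpha_i=w_i-f\beta_i$. Since $z\ge\lz$,
\begin{equation}\label{EQ:flow}
\alpha,\beta\ge0,\qquad\alpha_i+\beta_i\le1,\qquad\sum_i\beta_i\le1,\qquad\sum_i(\alpha_i+\beta_i)=\lceil\lz\rceil.
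\end{equation}
These are network flow constraints with integer data, so they define a polytope with 0/1 vertices. A vertex assigns to term $i$ the level 1 if $\alpha_i=1$, the level $f$ if $\beta_i=1$, and the level 0 otherwise. These levels sum to $\lceil\lz\rceil$ or $\lz$, so the product of the corresponding level sets lies in $\Fcal$. Propositions~\ref{PROP:split} and \ref{PROP:mix} now give $v\in\Hcal$.

If $z>\lfloor\uz\rfloor$, use \eqref{EQ:up} to choose $0\le\beta_i\le\psi_g(v_i)$ with $z-g\sum_i\beta_i=\lfloor\uz\rfloor$, and let $\alpha_i=w_i-g\beta_i$. Then \eqref{EQ:flow} holds with its equation replaced by $\sum_i\alpha_i=\lfloor\uz\rfloor$. The vertices are again 0/1, and their levels sum to $\lfloor\uz\rfloor$ or $\uz$. In the remaining case take $\beta=0$ and $\alpha=w$, and use the integrality of $\{\alpha\in[0,1]^n:\lceil\lz\rceil\le\sum_i\alpha_i\le\lfloor\uz\rfloor\}$.
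\end{proof}

For $z=x^Ty$, each of \eqref{EQ:low} and \eqref{EQ:up} is an explicit inequality by \eqref{EQ:psi}, and it can be imposed using $n$ additional variables and $n$ SOC constraints. Note that if $n=1$ and $\lz=0<\uz<1$, then \eqref{EQ:up} forces $\beta=z/\uz$ and becomes the constraint $z^2\le\uz xy$ of \cite{ABP}. The inequalities can be viewed as nonlinear analogues of mixed-integer rounding inequalities \cite{NW}. Sums of concave functions of the individual terms also appear in \cite{GDR,TRC}.

\subsection{Bounds on $z$ between consecutive integers}

When $[\lz,\uz]$ contains no integer the two bounds interact, as they do for a single product in \cite{ABP}. A representation of linear size still exists.

\begin{prop}\label{PROP:narrow}
Let $\lz=k+f$ and $\uz=k+g$, where $k$ is an integer and $0<f\le g<1$. Then $v\in\Hcal$ if and only if
\[
v_i\in\alpha_iC_i(1)+\beta_iC_i(f)+\gamma_iC_i(g)+(1-\alpha_i-\beta_i-\gamma_i)C_i(0),\qquad i=1,\dots,n,
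\]
for some $\alpha,\beta,\gamma\ge0$ with $\alpha_i+\beta_i+\gamma_i\le1$, $\sum_i\alpha_i=k$ and $\sum_i(\beta_i+\gamma_i)=1$.
\end{prop}

\begin{proof}
The constraints on $(\alpha,\beta,\gamma)$ are network flow constraints. Their 0/1 solutions assign the level 1 to $k$ terms, the level $f$ or $g$ to one term, and the level 0 to the others. All points with such levels lie in $\Fcal$, and by Proposition~\ref{PROP:ext} they include the extreme points of $\Hcal$. The result follows from Proposition~\ref{PROP:mix}.
\end{proof}

\subsection{Comparison with RLT and semidefinite hierarchies}

Inequality \eqref{EQ:low} cannot be obtained from a low level of the standard hierarchies. Consider $x^Ty\ge n/2$ on the unit box, with $n$ odd. The relaxation of degree $t$ consists of the points $(L(x_i),L(y_i),L(x_iy_i))_{i}$, where $L$ is a linear functional on polynomials such that $L(1)=1$ and $L(p^2q)\ge0$ whenever $q$ is a product of constraints and $\deg(p^2q)\le t$. It is at least as strong as the RLT and Lasserre relaxations of that degree.

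Grigoriev \cite{Gri} constructed a functional $L_0$ on $\Rbb[s_1,\dots,s_n]$, with $L_0(1)=1$ and $L_0(s_i)=1/2$, that has three properties. It vanishes on multiples of $s_i^2-s_i$, it vanishes on multiples of $\sum_is_i-n/2$ of degree at most $n$, and $L_0(p^2)\ge0$ when $\deg p\le(n-1)/2$.

Define $L$ by substituting $x=y=s$ and applying $L_0$, and let $2\le t\le(n-1)/2$. If $q$ contains the factor $x^Ty-n/2$, then $L(p^2q)=0$. Otherwise $q$ takes the values 0 and 1 at binary points, so $L(p^2q)=L((pq)^2)\ge0$. The relaxation therefore contains the point $x_i=y_i=w_i=1/2$. At this point $\psi_{1/2}(v_i)=0$ for all $i$, and \eqref{EQ:low} is violated.

\section{Convex hull representation with general boxes}\label{SEC:gen}

We now allow arbitrary nonnegative boxes and arbitrary signs. Optimization over $\Hcal$ is then NP-hard already for the inner product. Indeed, the minimum of $\sum_i(x_i+y_i-2x_iy_i)$ subject to $\sum_ip_ix_iy_i=r$ on the unit box is zero exactly when a subset of the positive numbers $p_i$ sums to $r$.

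\subsection{Exact representation}

Let $N$ be the number of distinct values of $\sum_iw_i$ when each $x_i$ ranges over the vertices of $B_i$.

\begin{prop}\label{PROP:exact}
$\Hcal$ has an SOC representation of size $2^{O(d)}nN^2$.
\end{prop}

\begin{proof}
Let $P_i$ and $U_i$ be the sets of values of $\sum_{j\le i}w_j$ and $\sum_{j>i}w_j$ at vertices of the boxes. Each has at most $N$ elements. Form a network with the single node 0 in layer 0, and the nodes $P_i\cup(\lz-U_i)\cup(\uz-U_i)$ in layer $i\geq1$. The sinks are the nodes of layer $n$ in $[\lz,\uz]$. Join $s$ in layer $i-1$ to $s'$ in layer $i$, with label $\{s'-s\}$, whenever $G_i(s'-s)\ne\emptyset$. The set $\Xcal$ defined by the source-sink paths lies in $\Fcal$. By Proposition~\ref{PROP:ext}, the partial sums of any extreme point of $\Hcal$ form such a path. Hence $\conv(\Xcal)=\Hcal$, and Propositions~\ref{PROP:level} and \ref{PROP:mix} apply.
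\end{proof}

For $z=x^Ty$ this size is polynomial if all pairs $(x_i,y_i)$ lie in the same rectangle, since then $N=O(n^3)$. It is pseudo-polynomial if the bounds on the variables are integers.

\subsection{Approximate representation of polynomial size}

To obtain a size that does not depend on the data, we divide the range of each product into short intervals and record partial sums only approximately, as in approximation schemes for knapsack problems \cite{IK}. The resulting points violate the bounds on $z$ slightly. The difficulty is to show that they can be repaired at a cost that is small compared with the range of the objective over $\Fcal$, however thin $\Fcal$ may be.

For a linear function $c$ and a compact set $S$, write $\osc_S(c):=\max_Sc-\min_Sc$. The first step shows that a linear function that is nearly constant on each level set of a product must be nearly affine in the product. It is essential that the constant does not depend on the box or the interval.

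\begin{prop}\label{PROP:rigid}
Let $I=[a,b]$ be an interval of values of a single term. Let $c$ be a linear function with $\osc_{G(\rho)}(c)\le\Delta$ for every $\rho\in I$. Then $\osc_{G(I)}(c-\lambda w)\le4d^2\Delta$ for some $\lambda\in\Rbb$.
\end{prop}

\begin{proof}
We may assume that $\sigma=1$, $a<b$ and $c=\sum_jc_jx_j$. Write $B=\prod_j[l_j,u_j]$. Every $u_j$ is positive, and we number the factors so that $\mu_j:=1-l_j/u_j$ is nondecreasing in $j$. Consider the path along edges of $B$ that starts at $(l_1,\dots,l_d)$ and raises $x_1,\dots,x_d$ to their upper bounds in turn. Let $\rho_j$ be the product at the vertex reached after $j$ steps.

If $l_d=0$, the last edge meets every level set, and $c-\lambda w$ is constant on that edge for some $\lambda$. Then $\osc_{G(I)}(c-\lambda w)\le2\Delta$. Otherwise all $l_j$ are positive, and the path meets each level set $G(\rho)$ exactly once. The value $\phi(\rho)$ of $c$ at that point is a continuous piecewise linear function of $\rho$. At a breakpoint $\rho_j\in(a,b)$ we have $1\le j<d$ and $\mu_j>0$, and the slope of $\phi$ changes by $(\kappa'-\kappa)/\rho_j$, where
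\[
\kappa:=c_ju_j,\qquad\kappa':=c_{j+1}l_{j+1}.
\]

To bound this change, start at the $j$th vertex and replace $(x_j,x_{j+1})$ by $\big(u_j/(1+t),\ l_{j+1}(1+t)\big)$. For $0\le t\le\mu_j$ this point is in the box, because $1/(1+t)\ge1-\mu_j\ge1-\mu_{j+1}$, and its product is $\rho_j$. The resulting change $e(t)$ in $c$ therefore satisfies $|e(t)|\le\Delta$. Since $(1+t)e(t)=(\kappa'-\kappa)t+\kappa't^2$ and $\mu_j\le1$,
\[
\mu_j|\kappa'-\kappa|=\big|4(1+\mu_j/2)\,e(\mu_j/2)-(1+\mu_j)\,e(\mu_j)\big|\le8\Delta.
\]
The ordering of the factors also gives
\[
\frac{\rho_j-a}{\rho_j}\le1-\frac{\rho_0}{\rho_j}=1-\prod_{k\le j}(1-\mu_k)\le j\mu_j.
\]

Let $\lambda$ be the slope of $\phi$ immediately to the left of $b$. On $I$, the function $\phi(\rho)-\lambda\rho$ is a constant plus the sum, over the breakpoints, of $(\kappa'-\kappa)\max\{\rho_j-\rho,0\}/\rho_j$. By the last two displays its oscillation is at most $\sum_{j<d}8j\Delta=4d(d-1)\Delta$. On $G(\rho)$ the function $c$ differs from $\phi(\rho)$ by at most $\Delta$. Hence $\osc_{G(I)}(c-\lambda w)\le4d(d-1)\Delta+2\Delta\le4d^2\Delta$.
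\end{proof}

It is convenient to replace the bounds on $z$ by an equation. We add a term $w_{n+1}=-x_{n+1}$ with $x_{n+1}\in[0,\uz-\lz]$, and require the sum of all terms to equal $\lz$. The new set projects onto $\Fcal$, and \eqref{EQ:approx} is preserved by projection. For the rest of this subsection we therefore assume that $\lz=\uz=r$.

Let $I_i=[a_i,b_i]$ be the range of $w_i$ over $\Fcal$. If $[m_i,M_i]$ is the range of $w_i$ over $B_i$, then
\[
a_i=\max\Big\{m_i,\ r-\sum_{j\ne i}M_j\Big\},\qquad b_i=\min\Big\{M_i,\ r-\sum_{j\ne i}m_j\Big\}.
\]
Thus $\Fcal$ consists of the points of $\prod_iG_i(I_i)$ with $z=r$. The next result shows that, after subtracting a multiple of this equation, an objective with small range on $\Fcal$ has small range on each $G_i(I_i)$ separately.

\begin{prop}\label{PROP:normal}
Let $c(v)=\sum_ic_i(v_i)$ be linear and let $\Delta=\osc_\Fcal(c)$. Then there is a single $\lambda\in\Rbb$ such that $\osc_{G_i(I_i)}(c_i-\lambda w_i)\le13d^2\Delta$ for all $i$.
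\end{prop}

\begin{proof}
Each $\rho\in I_i$ is the value of $w_i$ at some point of $\Fcal$, and that point remains feasible if $v_i$ is moved anywhere in $G_i(\rho)$. Hence $\osc_{G_i(\rho)}(c_i)\le\Delta$. By Proposition~\ref{PROP:rigid} there are numbers $\lambda_i$ with $\osc_{G_i(I_i)}(c_i-\lambda_iw_i)\le4d^2\Delta$.

Let $R_i:=b_i-a_i$, let $k$ be an index for which $R_k$ is largest, and fix $i\ne k$. The vectors $w$ that occur in $\Fcal$ form the polytope $\{w\in\prod_jI_j:\sum_jw_j=r\}$. At a point of this polytope with $w_k=a_k$ we have $w_i+w_k\le a_k+b_i$. At a point with $w_k=b_k$ we have $w_i+w_k\ge a_i+b_k\ge a_k+b_i$. By convexity, some point has $w_i+w_k=a_k+b_i$. At that point $(w_i,w_k)$ can be replaced by either $(b_i,a_k)$ or $(a_i,a_k+R_i)$.

This gives two points of $\Fcal$ that agree outside terms $i$ and $k$. Their objective values differ by $(\lambda_i-\lambda_k)R_i$, up to an error of at most $8d^2\Delta$. Therefore $|\lambda_i-\lambda_k|R_i\le(1+8d^2)\Delta$. With $\lambda=\lambda_k$ we obtain $\osc_{G_i(I_i)}(c_i-\lambda w_i)\le(1+12d^2)\Delta\le13d^2\Delta$.
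\end{proof}

The last ingredient bounds the cost of changing the value of one term.

\begin{prop}\label{PROP:repair}
Let $I=[a,b]$ be an interval of values of a single term, let $v=(x,w)\in G(I)$, and let $0<\tau\le1$. If $w-\tau^d(w-a)\le w'\le w+\tau^d(b-w)$, then there is a point $v'\in G(w')$ such that $|c(v')-c(v)|\le d^2\tau\osc_{G(I)}(c)$ for every linear function $c$.
\end{prop}

\begin{proof}
We may take $\sigma=1$. If $w'\ge w$, choose $\delta\ge0$ such that $x+\delta\in B$ has product $b$. The polynomial $\prod_j(x_j+t\delta_j)-w$ has nonnegative coefficients and degree at most $d$, so its value at $t=\tau$ is at least $\tau^d(b-w)$. If $w'<w$, choose $\delta\le0$ such that $x+\delta\in B$ has product $a$. Then $\prod_j(x_j+t\delta_j)$ is nonincreasing and convex on $[0,1]$, so at $t=\tau$ it has decreased by at least $\tau(w-a)\ge\tau^d(w-a)$.

In both cases the curve $\gamma(t)=\big(x+t\delta,\ \prod_j(x_j+t\delta_j)\big)$ lies in $G(I)$ for $0\le t\le1$, and it reaches a point $v'\in G(w')$ at some $t\le\tau$. The function $c(\gamma(t))$ is a polynomial of degree at most $d$. By Markov's inequality for polynomials, the absolute value of its derivative on $[0,1]$ is at most $d^2$ times its oscillation there, and the result follows.
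\end{proof}

We can now prove the main result.

\begin{prop}\label{PROP:main}
Fix $d$. For all nonnegative boxes, all signs, all bounds $\lz\le\uz$ and every $0<\eps\le1$, there is a set $\Qcal$ with an SOC representation of size $O(n^5/\eps^{2d})$ such that
\[
\Hcal\subseteq\Qcal\subseteq\Hcal+\eps(\Hcal-\Hcal).
\]
The representation has $O(n^3/\eps^d)$ cones, and the implied constants depend only on $d$.
\end{prop}

\begin{proof}
As above we assume that $\lz=\uz=r$. Changing all signs if necessary, we may also assume that
\[
D:=r-\sum_ia_i\le\sum_ib_i-r.
\]
If $D=0$, then $\Hcal=\prod_iC_i(a_i)$ and we take $\Qcal=\Hcal$. Otherwise let
\[
\tau:=\frac{\eps}{13d^4},\qquad K:=\left\lceil\frac{n^2}{\tau^d}\right\rceil,\qquad h:=\frac DK.
\]
For $k=0,\dots,K$ let $I_{ik}:=[a_i+kh,\ a_i+(k+1)h]\cap I_i$, discarding empty intervals. Call $(k_1,\dots,k_n)$ admissible if $K-n\le\sum_ik_i\le K$. Let $\Xcal$ be the corresponding set in Proposition~\ref{PROP:mix}, and define
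\[
\Qcal:=\{v\in\conv(\Xcal)\ :\ z=r\}.
\]
The admissible choices are the paths in a network whose nodes record the partial sums of the $k_i$. It has at most $n(K+1)^2$ arcs, and there are at most $n(K+1)$ sets $C_i(I_{ik})$. The size bounds follow from Propositions~\ref{PROP:level} and \ref{PROP:mix}.

If $v\in\Fcal$ then $\sum_i(w_i-a_i)/h=K$, so the choice $k_i=\lfloor(w_i-a_i)/h\rfloor$ is admissible. Hence $\Hcal\subseteq\Qcal$.

For the other inclusion, let $c$ be linear, let $\Delta=\osc_\Fcal(c)$, and take $\lambda$ from Proposition~\ref{PROP:normal}. Put $\bar c:=c-\lambda(z-r)$, so that $\bar c=c$ on both $\Fcal$ and $\Qcal$. Consider any $v\in\Xcal$. Then $\sum_i(w_i-a_i)$ lies between $(K-n)h$ and $(K+n)h$, so
\[
|z-r|\le nh\le\tau^dD/n.
\]
If $z\le r$, then $\sum_i(b_i-w_i)\ge D$, and some term has $b_i-w_i\ge D/n$. If $z>r$, then $\sum_i(w_i-a_i)\ge D$, and some term has $w_i-a_i\ge D/n$. In either case, since $\tau^d\le\tau^{d_i}$, Proposition~\ref{PROP:repair} allows us to change the value of that one term by $r-z$. The result is a point $v'\in\Fcal$ with
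\[
|\bar c(v')-\bar c(v)|\le d^2\tau\cdot13d^2\Delta=\eps\Delta.
\]
It follows that
\[
\max_\Qcal c=\max_\Qcal\bar c\le\max_\Xcal\bar c\le\max_\Fcal c+\eps\Delta.
\]
The right side is the maximum of $c$ over the compact convex set $\Hcal+\eps(\Hcal-\Hcal)$. Since $c$ was arbitrary, $\Qcal$ is contained in that set.
\end{proof}

For $z=x^Ty$ the size is $O(n^5/\eps^4)$, and the sets $C_i(I_{ik})$ are exactly the convex hulls of bounded products computed in \cite{ABP}. The network is then a compact encoding of the exponentially many subproblems created by branching on all of the product variables. The construction is explicit, and for rational data and fixed $d$ it takes polynomial time. Note also that the proof uses only the description of $\Fcal$ in terms of the ranges $I_i$. It therefore still applies if each product $w_i$ has upper and lower bounds of its own.

\subsection{Volume comparison}

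Relaxations of products are often compared by volume \cite{ABP}. Since \eqref{EQ:approx} is affinely invariant, it gives a guarantee in this measure as well. Let $m\le\sum_i(d_i+1)$ be the dimension of $\Hcal$, and note that $\Qcal$ lies in the affine hull of $\Hcal$. If the origin is placed at the centroid of $\Hcal$, then $-\Hcal\subseteq m\Hcal$ by the Minkowski--Radon inequality. Hence
\[
\Qcal\subseteq\big(1+(m+1)\eps\big)\Hcal,\qquad\frac{\mathrm{vol}_m(\Qcal)}{\mathrm{vol}_m(\Hcal)}\le e^{m(m+1)\eps}.
\]
For fixed $d$, a volume ratio of $1+\delta$ is therefore achieved with size polynomial in $n$ and $1/\delta$. The same argument applies to the projections of $\Qcal$ and $\Hcal$ onto the variables $(x,y,z)$.

\subsection{Lower bound on the size}

We finally show that the dependence on $1/\eps$ in Proposition~\ref{PROP:main} cannot be replaced by a dependence on $\log(1/\eps)$. We use two results on positive semidefinite (PSD) rank.
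\begin{enumerate}
\item Suppose that a convex set has a semidefinite representation with matrices of order $k$. Then any matrix obtained by evaluating affine functions that are nonnegative on the set at points of the set has PSD rank at most $k+1$ \cite{FGPRT,GPT}.
\item For even $m$, index the rows of a matrix by the odd vertex sets $U$ of the complete graph $K_m$, and its columns by the perfect matchings $M$. Let $\delta(U)$ be the cut defined by $U$. The matrix with entries $|M\cap\delta(U)|-1/2$ has PSD rank $2^{\Omega(m)}$ \cite{OAI}.
\end{enumerate}
The second result is from a recent preprint and is used nowhere else in this paper. The idea of embedding a hard polytope in a knapsack equation is taken from \cite{PVV}.

\begin{prop}\label{PROP:lower}
There is a sequence of instances $x^Ty=r$, with $n\to\infty$ and $\eps=2^{-\Theta(\sqrt n)}$, for which every semidefinite representation of an $\eps$-approximate hull has order $(1/\eps)^{\Omega(1)}$. In particular, exact SOC or semidefinite representations of $\Hcal$ require size $2^{\Omega(\sqrt n)}$.
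\end{prop}

\begin{proof}
Number the vertices of $K_m$ by $0,\dots,m-1$, and use one term for each of the $n=m(m-1)/2$ edges. Let $S:=m2^m$. Give the edge $e=\{i,j\}$ the weight $p_e:=S+2^i+2^j\le2S$, and let $r:=Sm/2+2^m-1$.

The perfect matchings have weight $r$. Conversely, the sum of $2^i+2^j$ over all edges is less than $S$, so an edge set of weight $r$ has $m/2$ edges. It expresses $2^m-1$ as a sum of $m$ powers of two. These powers must be distinct, so the edge set is a perfect matching.

Consider the constraint $\sum_ep_ew_e=r$ with $w_e=x_ey_e$ on the unit box. Up to rescaling, which preserves \eqref{EQ:approx}, this is an instance of $x^Ty=r$. Let $\pi:=\sum_e(x_e+y_e-2w_e)$, and for each odd set $U$ let
\[
g_U:=\sum_{e\in\delta(U)}w_e-1+4S\pi.
\]
We claim that $g_U\ge0$ on $\Fcal$. This is clear if $4S\pi\ge1$. Otherwise round $w$ to a nearest 0/1 vector $s$. Then
\[
|w_e-s_e|\le2w_e(1-w_e)\le4\sqrt{w_e}\,(1-\sqrt{w_e})\le2(x_e+y_e-2w_e),
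\]
so $|\sum_ep_es_e-r|\le4S\pi<1$. By integrality $s$ is a perfect matching, and it contains an edge of $\delta(U)$. Hence $\sum_{e\in\delta(U)}w_e\ge1-2\pi$, which proves the claim.

Since $0\le\pi\le n$, we have $\osc_\Fcal(g_U)\le5Sn$. With $\eps:=1/(10Sn)$, the function $g_U+1/2$ is therefore nonnegative on every $\eps$-approximate hull. At the point of $\Fcal$ where $x=y=w$ is the incidence vector of a perfect matching $M$, its value is $|M\cap\delta(U)|-1/2$. The two cited results give a lower bound of $2^{\Omega(m)}$, and $\log_2(1/\eps)=m+O(\log m)$.
\end{proof}

\section{Conclusion}\label{SEC:concl}

We have extended the convex hull results for a single bounded product to $z=x^Ty$, and to sums of products of distinct nonnegative variables. On unit boxes the convex hull has an exact SOC representation of linear size. On general boxes an exact representation can require size $2^{\Omega(\sqrt n)}$, but for fixed $d$ the hull can always be approximated to relative accuracy $\eps$ with size polynomial in $n$ and $1/\eps$.

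Several questions remain. The representation in Proposition~\ref{PROP:main} is too large to be used directly, and we have not determined the best exponents or whether the exponent of $1/\eps$ must grow with $d$. Our proofs also do not cover variables that change sign, where a product can have local extrema that are not global and Proposition~\ref{PROP:repair} fails. Finally, it would be interesting to allow terms that share variables, beginning with $z=x^TAy$ for a nonnegative matrix $A$ whose graph is a forest.

\begin{thebibliography}{99}

\bibitem{AKF} F.~A. Al-Khayyal and J.~E. Falk. Jointly constrained biconvex programming. {\em Math. Oper. Res.}, 8, 1983.

\bibitem{ABP} K.~M. Anstreicher, S.~Burer, and K.~Park. Convex hull representations for bounded products of variables. arXiv:2004.07233, 2020.

\bibitem{Balas} E.~Balas. Disjunctive programming: Properties of the convex hull of feasible points. {\em Discrete Appl. Math.}, 89, 1998.

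\bibitem{BMN} P.~Belotti, A.~J. Miller, and M.~Namazifar. Valid inequalities and convex hulls for multilinear functions. {\em Electron. Notes Discrete Math.}, 36, 2010.

\bibitem{BTN} A.~Ben-Tal and A.~Nemirovski. {\em Lectures on Modern Convex Optimization}. SIAM, 2001.

\bibitem{BM} D.~Bienstock and G.~Mu\~noz. LP formulations for polynomial optimization problems. {\em SIAM J. Optim.}, 28, 2018.

\bibitem{DSW} S.~S. Dey, A.~Santana, and Y.~Wang. New SOCP relaxation and branching rule for bipartite bilinear programs. {\em Optim. Eng.}, 20, 2019.

\bibitem{FGPRT} H.~Fawzi, J.~Gouveia, P.~A. Parrilo, R.~Z. Robinson, and R.~R. Thomas. Positive semidefinite rank. {\em Math. Program.}, 153, 2015.

\bibitem{GPT} J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas. Lifts of convex sets and cone factorizations. {\em Math. Oper. Res.}, 38, 2013.

\bibitem{Gri} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. {\em Comput. Complexity}, 10, 2001.

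\bibitem{GDR} X.~Gu, S.~S. Dey, and J.-P.~P. Richard. Lifting convex inequalities for bipartite bilinear programs. arXiv:2106.12625, 2021.

\bibitem{GDR2} X.~Gu, S.~S. Dey, and J.-P.~P. Richard. Solving sparse separable bilinear programs using lifted bilinear cover inequalities. arXiv:2208.00345, 2022.

\bibitem{IK} O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. {\em J. ACM}, 22, 1975.

\bibitem{MRC} R.~K. Martin, R.~L. Rardin, and B.~A. Campbell. Polyhedral characterization of discrete dynamic programming. {\em Oper. Res.}, 38, 1990.

\bibitem{McC} G.~P. McCormick. Computability of global solutions to factorable nonconvex programs: Part I. {\em Math. Program.}, 10, 1976.

\bibitem{NW} G.~L. Nemhauser and L.~A. Wolsey. A recursive procedure to generate all cuts for 0--1 mixed integer programs. {\em Math. Program.}, 46, 1990.

\bibitem{NRT} T.~T. Nguyen, J.-P.~P. Richard, and M.~Tawarmalani. Deriving convex hulls through lifting and projection. {\em Math. Program.}, 169, 2018.

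\bibitem{OY} H.-J. Oh and B.~Yang. On the convexification of a bilinearly constrained set with a common variable. arXiv:2610.16116, 2026.

\bibitem{OAI} OpenAI. Exponential PSD rank of positively shifted matching matrices. Preprint, {\tt github.com/openai/math}, October 2026.

\bibitem{PVV} S.~Pokutta and M.~Van Vyve. A note on the extension complexity of the knapsack polytope. {\em Oper. Res. Lett.}, 41, 2013.

\bibitem{SD} A.~Santana and S.~S. Dey. The convex hull of a quadratic constraint over a polytope. {\em SIAM J. Optim.}, 30, 2020.

\bibitem{TR} M.~Tawarmalani and J.-P.~P. Richard. Decomposition techniques in convexification of inequalities. Technical report, 2013.

\bibitem{TRC} M.~Tawarmalani, J.-P.~P. Richard, and K.~Chung. Strong valid inequalities for orthogonal disjunctions and bilinear covering sets. {\em Math. Program.}, 124, 2010.

\bibitem{Vav} S.~A. Vavasis. Approximation algorithms for indefinite quadratic programming. {\em Math. Program.}, 57, 1992.

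\bibitem{ZOY} Y.~Zhang, Y.~Ouyang, and B.~Yang. Nonnegative quadratics over a quadrant with a bilinear constraint. arXiv:2608.16836, 2026.

\end{thebibliography}

\end{document}
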